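# Mass gap and Goldstone bosons in two dimensional de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $O(N)$ symmetric quartic scalar field on two dimensional de Sitter space, at finite $N$ and without a mean field or loop approximation. We prove that, for every positive coupling and either sign of the mass term, the invariant vacuum is unique and has a mass gap, so that the would-be Goldstone bosons are massive. The spectrum of squared masses below $H^2/36$ is discrete and changes continuously with the parameters. For light fields we also prove that the rescaled masses converge, with multiplicities, to the eigenvalues of stochastic inflation. In that limit, deep in the classically broken regime, the squared Goldstone mass is linear in the coupling, whereas the Hartree approximation gives its square root.

## I. Introduction

Whether an inflating universe can sustain a broken symmetry has been debated since Ford and Vilenkin [1] and Ratra [2] argued that infrared fluctuations wash it out. Prokopec [3] reexamined the $O(N)$ model in $D$ dimensions in the Hartree approximation. His gap equations have a branch with a condensate, reached through a jump, on which the Goldstone bosons have a squared mass proportional to $\sqrt\lambda$.

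Other methods give a symmetric vacuum. This is so at $N=\infty$, for weak [4] and for arbitrary [5] coupling. It is also so in the stochastic approach [6,7], where the masses of light fields are eigenvalues of a Fokker–Planck operator, studied for the $O(N)$ model in Ref. [8]. That approach has been recovered from field theory in expansions in the coupling [9] or in $1/N$ [10]. For massive fields, the decay of correlations is known to all orders of perturbation theory [11].

None of these results controls the full theory at finite $N$ and finite coupling. In $D=2$ the full theory has been constructed [12–14], but we know of no theorem on its mass gap. The obstacle is that de Sitter space has no positive conserved energy, while its Euclidean section has no large distances on which to see a gap.

In this work we remove that obstacle in $D=2$, one of the dimensions treated in Ref. [3]. Our tool is an inequality which shows that a state of small de Sitter mass cannot be concentrated at large energy on a spatial slice. It gives a mass gap at every coupling. Since it is uniform at weak coupling, it also shows that the stochastic eigenvalues are the whole light spectrum.

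Section II derives the inequality and the gap for a real scalar field. Section III treats the $O(N)$ model and determines the Goldstone mass. Section IV discusses the results and their limits, and the Appendix contains the ultraviolet estimates.

## II. A real scalar field

We set $H=1$ and consider the action

$$
S=-\int d^2x\sqrt{-g}\left[\frac12(\partial\phi)^2+\frac12m^2\phi^2+\frac{\lambda}{4N}(\phi^2)^2\right],\qquad \lambda>0,\quad m^2\in\mathbb R. \tag{1}
$$

In this section $N=1$. We keep $N$ in the formulae because every estimate holds for $N$ components when products of fields are read as scalar products. Define

$$
\epsilon=\sqrt{\frac{\lambda}{4\pi N}},\qquad r=\frac{m^2}{\epsilon},\qquad \sigma=\sqrt{4\pi\epsilon},\qquad \chi=\sigma\phi,\qquad U(\chi)=\frac r2\chi^2+\frac14(\chi^2)^2 . \tag{2}
$$

The potential is then $U/4\pi$, and the parameter of Ref. [3] is $\lambda_D=1/(2r^2)$. We do not yet assume that $\epsilon$ is small.

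We quantise on the neck of de Sitter space, a unit circle with coordinate $x$, and call the canonical momentum $p(x)$. Write $\chi=X+\sigma\varphi$, where $X$ is the zero mode and $\varphi$ is expanded in oscillators $a_k$ of frequency $|k|$, $k\ne0$. The Hilbert space is $L^2(dX)$ times their Fock space. Colons denote normal ordering in the $a_k$; another scheme shifts $r$ by $O(\epsilon)$. Let $\mathcal D$ be the span of Schwartz functions of $X$ times occupation number states. With $(n_1,n_2)=(\cos x,\sin x)$, the boosts and the rotation are

$$
\begin{gathered}
K_j=T[n_j]+V[n_j],\qquad J=\sum_k k\,a_k^\dagger a_k,\\
T[f]=\frac12\int f\,{:}p^2+\phi'^2{:}\,,\qquad V[f]=\frac1{4\pi}\int f\,{:}U(\chi){:}\,.
\end{gathered}\tag{3}
$$

We take three facts from the construction of the model [13–15], which uses the unitarily equivalent Fock space of a massive field.

1. $J$ and $K_j$ generate a unitary representation of $SO_0(1,2)$, and the path integral over a hemisphere gives an invariant vector $\Omega$.
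2. The algebra generated by $\phi$ and $p$ on a half circle is preserved by the boost of the corresponding static patch.
3. $\Omega$ is cyclic for the algebra of every arc.

These imply that $\Omega$ is the only invariant vector, by an argument of the type given in Ref. [15]. Average a bounded operator $O$ of a half circle over its boosts, and let $z$ be a weak limit point. Then $z\Omega$ is the projection of $O\Omega$ on the boost invariant vectors, which are de Sitter invariant by Mautner's lemma. A slightly rotated copy of $z$ thus acts on $\Omega$ as $z$ does. Both commute with the algebra of some arc, so they are equal by cyclicity. Hence $z$ belongs to every half circle, commutes with all $\phi$ and $p$, and is a number. The claim follows because the vectors $O\Omega$ are dense.

The squared mass is the Casimir operator on the states with $J=0$, defined by the closed form

$$
\langle\psi,M^2\psi\rangle=\|K_1\psi\|^2+\|K_2\psi\|^2 . \tag{4}
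$$

Its spectrum contains the masses in the Källén–Lehmann representation [16] of every scalar operator, and its kernel is spanned by $\Omega$.

To study it we use the energy on the neck, $E=T+V+c_1$. Here $V=V[1]$, $c_1$ is a large constant, and

$$
T=T[1]=-\epsilon\,\partial_X^2+\sum_k|k|\,a_k^\dagger a_k .
$$

Let $\Pi$ project on the Fourier modes $|k|\le\Lambda$, with $\Lambda\ge1$ an integer. Let $\partial U$ and $\partial^2U$ be the gradient and Laplacian of $U$, and set

$$
\begin{aligned}
P_j&=\int n_j'\,{:}p\,\phi'{:}\,,& \Sigma&=\frac{\epsilon}{4\pi}\int{:}\partial^2U{:}\,,\\
B_j&=\int n_j\,p\;\Pi\phi,& W&=\frac1{4\pi}\int\Pi\chi\;{:}\partial U{:}\,.
\end{aligned}\tag{5}
$$

As quadratic forms on $\mathcal D$, with $\|\cdot\|_2$ the norm on the circle,

$$
i[K_j,E]=P_j,\qquad \sum_j i[K_j,P_j]=2T-\Sigma, \tag{6}
$$

$$
\sum_j i[K_j,B_j]=\sum_j\|\Pi(n_jp)\|_2^2-\|\Pi\phi'\|_2^2-W\;\le\;2T+c\Lambda^2-W . \tag{7}
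$$

These follow from the canonical commutators, together with $\sum n_j^2=\sum n_j'^2=1$ and $\sum n_jn_j'=0$. The operators $T[n_j]$ and $P_j$ are combinations of the Virasoro generators $L_{\pm1},\bar L_{\pm1}$, whose algebra has no central term. The potential drops out of $[K_j,E]$ because $[T[f],V[g]]$ depends only on $fg$. The term $\Sigma$ arises because $P_j$ generates the diffeomorphism $n_j'\partial_x$, which changes the contraction $-\frac1{2\pi}\ln|2\sin\frac{x-y}2|$ at coincident points by $-n_j''/2\pi$. The inequality in (7) holds because its first term is at most the sum of $p_k^2$ over $|k|\le\Lambda+1$.

At level $n$ above a lowest weight $h\ge0$ one has $L_{-1}L_1=n(2h+n-1)\le L_0^2$, and so $L_1L_{-1}\le L_0(L_0+2)$. Up to phases, $P_1\pm iP_2$ are $L_{-1}-\bar L_1$ and its adjoint, and $L_0=\bar L_0=T/2$ when $J=0$. Therefore, for any positive decreasing function $g$ on $[-1,\infty)$,

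$$
\sum_jP_j\,g(T)\,P_j\le T(T+2)\,g(T-1)\qquad(J=0). \tag{8}
$$

Without the restriction $J=0$, the same relations bound $P_j$ and $T[n_j]$ by a multiple of $T+2$.

Fix a small $\delta>0$. From now on $c$ denotes constants that depend only on $N$, on $\delta$, and on upper bounds for $|r|$ and $\epsilon$. In particular, they stay bounded as $\epsilon\to0$. The Appendix shows that $E\ge1$ is essentially self-adjoint on $\mathcal D$, has compact resolvent, and obeys

$$
\|(T+2)\xi\|\le(1+\delta)\|E\xi\|,\qquad \|V[f]\xi\|\le c\|E\xi\|\quad(f=1,n_j), \tag{9}
$$

$$
V\ge-\theta\epsilon T-c/\theta\quad(0<\theta\le1),\qquad X^4\le cE,\qquad \Sigma^2\le c\epsilon^2E, \tag{10}
$$

$$
W\ge4V-\delta E-c\Lambda-c\Lambda^{-3}E^2, \tag{11}
$$

$$
\|B_j(E+\kappa)^{-1}\|\le c\,\epsilon^{-1/2}\kappa^{-1/4}\qquad(\kappa\ge\Lambda^2). \tag{12}
$$

Thus $K_j,P_j,B_j$ and $\Sigma$ are bounded relative to $E$. Equations (6), and the inequality obtained by combining (7) with (11), extend as forms to the domain of $E$. Nelson's commutator theorem [17, Theorem X.37] shows that $K_j$ is essentially self-adjoint on $\mathcal D$.

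We now derive the main inequality by a positive commutator argument. Let $\psi$ be a unit vector with $J\psi=0$ and finite $\bar M^2=\langle\psi,M^2\psi\rangle$. For $\kappa$ above a sufficiently large constant put

$$
R=(E+\kappa)^{-1},\qquad \xi=R\psi,\qquad \langle O\rangle=\langle\xi,O\xi\rangle .
$$

Then $\|\xi\|\le1/\kappa$, $\langle E\rangle\le1/\kappa$ and $\|E\xi\|\le1$. The first equation in (6) gives

$$
K_j\xi=RK_j\psi+iRP_j\xi . \tag{13}
$$

Inserting this into the expectation value of the second equation gives

$$
2\langle T\rangle-2\sum_j\langle P_jRP_j\rangle=\langle\Sigma\rangle-2\,\mathrm{Im}\sum_j\langle K_j\psi,RP_j\xi\rangle , \tag{14}
$$

where $|\langle\Sigma\rangle|\le c\epsilon\kappa^{-3/2}$ by (10). We use (14) twice.

First, we use it at fixed $\kappa$. With $\theta=\kappa^{-1/2}$ and $\vartheta=\epsilon\theta$, Eq. (10) gives $R\le[(1-\vartheta)T+\kappa-c\sqrt\kappa]^{-1}$. By (8), the left side of (14) is then at least

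$$
2\left\langle\frac{T(\kappa'-2-\vartheta T)}{(1-\vartheta)T+\kappa'}\right\rangle\ge\langle T_\kappa\rangle-4\vartheta\langle T\rangle,\qquad T_\kappa=\frac{\kappa T}{T+\kappa},
$$

where $\kappa'=\kappa-c\sqrt\kappa-1+\vartheta$. Next, (9) gives $R^2\le c(T+\kappa)^{-2}$, so (8) gives $\sum_j\|RP_j\xi\|^2\le c\langle T_\kappa\rangle/\kappa$. Hence

$$
\langle T_\kappa\rangle\le c\epsilon\kappa^{-3/2}+c\bar M\sqrt{\langle T_\kappa\rangle/\kappa}.
$$

Solving this and using (13), we find

$$
\langle T_\kappa\rangle\le\frac{c(\bar M^2+\epsilon)}{\kappa},\qquad \|K_j\xi\|\le\frac{c(\bar M+\sqrt\epsilon)}{\kappa}. \tag{15}
$$

Second, we integrate (14) over the resolvent parameter. Put $\tau=T+2$. By (9), $\tau^2\le(1+\delta)^2E^2$, and so $\tau\le(1+\delta)E$. Since inversion reverses operator inequalities, (8) yields, for every $\kappa\ge0$,

$$
\sum_jP_jRP_j\le(1+\delta)\left(\tau^{-1}+\kappa\tau^{-2}\right)^{-1}\le(1+\delta)^3E^2R\qquad(J=0).
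$$

The case $\kappa=0$ of this inequality, with the Schwarz inequality, bounds the last sum in (14) by

$$
(1+\delta)^{3/2}\Big(\sum_j\|E^{1/2}RK_j\psi\|^2\Big)^{1/2}\langle E\rangle^{1/2}.
$$

Now integrate from $\kappa$ to infinity, and define

$$
u=\Big\langle\psi,\frac{E}{E+\kappa}\psi\Big\rangle=\int_\kappa^\infty\langle E\rangle\,d\kappa_1 ,
$$

where the integrand is evaluated at the parameter $\kappa_1$. Since $\int_\kappa^\infty2E^2R^3d\kappa_1=E^2/(E+\kappa)^2\le E/(E+\kappa)$, we obtain

$$
2\int_\kappa^\infty\langle T\rangle\,d\kappa_1\le(1+\delta)^3u+2(1+\delta)^{3/2}\bar M\sqrt u+c\kappa^{-1/2}. \tag{16}
$$

This bounds the kinetic energy. To bound the potential energy we use the virial relation (7), with $\Lambda$ the integer part of $\kappa^{2/5}$. The expectation value of its left side has modulus at most $2\sum_j\|K_j\xi\|\|B_j\xi\|$. Equations (11), (12) and (15) then give

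$$
(4-\delta)\langle E\rangle\le6\langle T\rangle+c\kappa^{-6/5}\left(1+\bar M/\sqrt\epsilon\right). \tag{17}
$$

We integrate (17) and insert (16). Because $4/3>1$, a positive multiple of $u$ survives:

$$
\left(\tfrac13-O(\delta)\right)u\le\left(2+O(\delta)\right)\bar M\sqrt u+c\kappa^{-1/5}\left(1+\bar M/\sqrt\epsilon\right).
$$

Here $O(\delta)$ involves only numerical constants. Using $2\bar M\sqrt u\le u/6+6\bar M^2$, we arrive at

$$
\boxed{\;\Big\langle\psi,\frac{E}{E+\kappa}\psi\Big\rangle\le\left(36+O(\delta)\right)\bar M^2+c\kappa^{-1/5}\Big(1+\frac{\bar M}{\sqrt\epsilon}\Big).\;} \tag{18}
$$

Take any $s<1/36$, then $\delta$ small and $\kappa$ large. By (18), $\langle\psi,\kappa R\psi\rangle$ is bounded away from zero for unit vectors in the spectral subspace $M^2\le s$. As $R$ is compact, this subspace is finite dimensional. In particular, zero is an isolated eigenvalue.

The eigenvalues below $1/36$ are also continuous in $m^2$ and $\lambda>0$. By (13), $\kappa R\psi\to\psi$ in the form norm as $\kappa\to\infty$, so the $J=0$ vectors of $\mathcal D$ are a form core. On them $K_j$ is continuous in the parameters, and the min–max principle gives upper semicontinuity.

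Conversely, take finitely many orthonormal eigenvectors along a convergent sequence of parameters, with eigenvalues converging below $1/36$. Testing against $\mathcal D$ shows that their weak limits solve the limiting eigenvalue equations. By (9) and (10), $R$ is bounded by a fixed compact operator along the sequence. So (18) prevents any unit combination of them from tending weakly to zero, and the limits are linearly independent. This gives lower semicontinuity.

To summarise, *for every $\lambda>0$ and every real $m^2$, the spectrum of $M^2$ below $1/36$ is discrete and depends continuously on the parameters. Zero is a simple eigenvalue, and the rest of the spectrum starts at some $M_*^2>0$.*

The gap controls the decay of correlations. For $J\psi=0$, decomposition into irreducible representations gives

$$
\langle\psi,e^{itK_1}\psi\rangle=\int\mathsf P_{-\Delta}(\cosh t)\,d\rho_\psi(s),\qquad s=\Delta(1-\Delta), \tag{19}
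$$

where $\mathsf P$ is the Legendre function and $\rho_\psi$ is the spectral measure of $M^2$. For $\psi\perp\Omega$ this is $O(e^{-\Delta_*|t|})$, with $\Delta_*>0$ the smaller root of $\Delta_*(1-\Delta_*)=\min(M_*^2,1/36)$.

## III. The $O(N)$ model

References [13,14] are written for one component. Their construction rests on the Markov property of the free field and on the integrability of the exponentiated interaction. Neither depends on the number of components, and we take facts 1–3 over for general $N$. They serve only to identify the kernel of $M^2$ and to justify (19). The estimates above hold for every $N$ independently of them.

The summary of Section II therefore applies. The group $O(N)$ commutes with $M^2$, and $\Omega$ is a singlet. We define the squared Goldstone mass $M_g^2$ as the bottom of the spectrum in the vector representation. *For every $N\ge2$, $\lambda>0$ and $m^2$, we have $M_g^2\ge M_*^2>0$.*

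We now compute the masses for $\epsilon\to0$ at fixed $r$. This is the regime $|m^2|\ll H^2$, with $\lambda_D$ arbitrary, in which the gap equations of Ref. [3] were derived. On $L^2(\mathbb R^N)$ define

$$
L=A^\dagger\!\cdot A,\qquad A=\partial_X+\tfrac12\partial U(X). \tag{20}
$$

Then $\epsilon L$ is the Starobinsky–Yokoyama operator in self-adjoint form. Its eigenvalues $0=\nu_0<\nu_1\le\cdots$ tend to infinity, its eigenfunctions are Schwartz functions, and its ground state is $g_0\propto e^{-U/2}$.

Let $\alpha_j$ be the oscillator of the normalised mode $n_j/\sqrt\pi$. Expanding (3) on any fixed vector of $\mathcal D$ gives

$$
K_j=K_j^{(0)}+\sqrt{\epsilon/2}\,\left(\alpha_j^\dagger\!\cdot A+\alpha_j\!\cdot A^\dagger\right)+O(\epsilon). \tag{21}
$$

The derivative in $A$ comes from the cross term of $p^2$, and $\partial U$ comes from the term of $V[n_j]$ linear in $\varphi$. The operator $K_j^{(0)}$ acts only on the oscillators, conserves their number, and annihilates their vacuum $|0\rangle$. Consequently

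$$
\sum_j\|K_j(g\otimes|0\rangle)\|^2=\epsilon\|Ag\|^2+o(\epsilon).
$$

If $M_{(n)}^2$ denotes the $n$-th min–max value of $M^2$, this proves $\limsup M_{(n)}^2/\epsilon\le\nu_n$. In particular, $M_{(n)}^2$ is an eigenvalue for small $\epsilon$.

For the converse, let $\psi_\epsilon$ be unit vectors with $J=0$ and $\bar M^2=O(\epsilon)$, along a sequence $\epsilon\to0$. By (18),

$$
\|\psi_\epsilon-\kappa R\psi_\epsilon\|^2\le u=O(\epsilon)+O(\kappa^{-1/5}).
$$

At fixed $\kappa$, Eqs. (10) and (15) show that in the vector $\kappa R\psi_\epsilon$ the expectation of $X^4$ is bounded and that of $T_\kappa$ is $O(\epsilon)$. Its component with excited oscillators thus tends to zero. The remaining function of $X$ has weight $O(q^{-4})$ at $|X|>q$, and weight $O(q^{-2})+O(\epsilon)$ at momenta above $q$. These functions are therefore precompact in $L^2$. Letting $\kappa\to\infty$, a subsequence of $\psi_\epsilon$ converges in norm to some $g\otimes|0\rangle$.

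Now test $K_j\psi_\epsilon$ against $\eta_j=(\alpha_j^\dagger\cdot v)|0\rangle$, where $v(X)$ is a smooth vector field of compact support. The sum $\sum_jK_j^{(0)}\eta_j$ vanishes, since it is a state with one quantum and $J=0$, and there is no oscillator with $k=0$. By (21),

$$
\sum_jK_j\eta_j=\sqrt{2\epsilon}\,(A^\dagger\!\cdot v)\otimes|0\rangle+\sqrt\epsilon\,(\text{a fixed state with two quanta})+O(\epsilon).
$$

Take the scalar product with $\psi_\epsilon$ and use $\sum_j\|\eta_j\|^2=2\|v\|^2$. This gives $|\langle A^\dagger\cdot v,g\rangle|\le\|v\|\liminf\bar M/\sqrt\epsilon$. Hence $g$ lies in the form domain of $L$, and

$$
\|Ag\|^2\le\liminf\bar M^2/\epsilon . \tag{22}
$$

Apply this to the first $n+1$ eigenvectors of $M^2$ and their linear combinations. The limits span a space of dimension $n+1$, so min–max gives $\nu_n\le\liminf M_{(n)}^2/\epsilon$. Therefore

$$
\boxed{\;\lim_{\epsilon\to0}\frac{M_{(n)}^2}{\epsilon}=\nu_n(r)\qquad\text{for every }n\text{ and every }N\ge1.\;} \tag{23}
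$$

The same proof applies within each representation of $O(N)$. It also allows $r$ to vary along a convergent sequence, so the result does not depend on the subtraction scheme.

Equations (18) and (23) are our main results, and the second takes the place of the Hartree gap equations. Every stochastic eigenvalue is the limit of an exact mass, and the field theory has no other states with $M^2=O(\epsilon)$.

By (22) and induction on $n$, the eigenvectors converge along subsequences to those of $L$. In particular $\Omega\to g_0\otimes|0\rangle$. Moreover $|\mathsf P_{-\Delta}|\le1$, and $\mathsf P_{-\Delta}(\cosh(t/\epsilon))\to e^{-\nu t}$ when $s/\epsilon\to\nu$. So for any bounded function $F(X)$ and $t\ge0$, Eq. (19) gives the stochastic correlator:

$$
\lim_{\epsilon\to0}\langle F\Omega,e^{itK_1/\epsilon}F\Omega\rangle=\langle Fg_0,e^{-tL}Fg_0\rangle . \tag{24}
$$

It remains to estimate $\nu_g=\lim M_g^2/\epsilon$ for $N\ge2$. We use standard methods for radial potentials (cf. Ref. [18]). Writing $g=e^{-U/2}f$, we have $\|Ag\|^2=\int|\partial f|^2e^{-U}$.

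For a lower bound, let $\rho=|X|$ and $f=\rho^\beta G(\rho)X_a/\rho$, with $0<\beta<1$. It suffices to take $G$ compactly supported in $(0,\infty)$. Integrating by parts and dropping the positive term $G'^2$ gives

$$
\nu_g\ge\min_\rho\left[\frac{(1-\beta)(N-1+\beta)}{\rho^2}+\beta(r+\rho^2)\right]\ge\beta r+2\sqrt{(N-1)\beta(1-\beta)} ,
$$

which we maximise over $\beta$.

For an upper bound, let a bar denote the average with weight $e^{-U}$, and put $y=\overline{X^2}$. The trial function $f=X_a$ gives $\nu_g\le N/y$. Integration by parts gives $\overline{X\cdot\partial U}=N$ and $\overline{(\partial U)^2}=Nr+(N+2)y$. The Schwarz inequality then yields $(N/y)^2\le r(N/y)+N+2$. Together,

$$
\frac r2+\sqrt{\frac{r^2}4+N-1}\;\le\;\nu_g\;\le\;\frac r2+\sqrt{\frac{r^2}4+N+2}\qquad\text{for all }r . \tag{25}
$$

The upper bound is the symmetric Hartree solution of Ref. [3].

As $r\to-\infty$ the weight concentrates at $\rho^2=|r|$. The trial function with $G=1$ then gives $\limsup|r|\nu_g\le N-1+\beta^2$ for every $\beta>0$, so the lower bound in (25) is asymptotically exact. Restoring $H$, and taking $\epsilon\to0$ first and $\lambda_D\to0$ second,

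$$
M_g^2\simeq\frac{(N-1)\lambda H^2}{4\pi N|m^2|},\qquad \frac{M_g^2}{-2m^2}\simeq(N-1)\lambda_D . \tag{26}
$$

This agrees with the power law found in the stochastic theory [8]. The broken Hartree branch gives $\sqrt{\lambda_D}$ for the last ratio, which is too large by a factor that diverges as $\lambda_D\to0$.

## IV. Discussion

We have shown that in two dimensions the would-be Goldstone bosons are massive at every coupling and every finite $N$. This confirms one conclusion of Ref. [3] in the full theory. The mass arises, however, in a unique symmetric vacuum, and the light spectrum is continuous in the parameters. The invariant state with a condensate, and the jump leading to it, are artefacts of the Hartree approximation.

Order on a fixed physical scale, which motivated Ref. [3], is compatible with this. By (24) and (26), the direction of the field stays correlated for about $4\pi N|m^2|/[(N-1)\lambda]$ e-folds. We have not studied time dependent transitions or the formation of defects.

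Reference [3] also asked whether the stochastic or the mean field result is correct, and which potential the stochastic theory should use. In $D=2$, Eq. (23) answers both questions at leading order: the stochastic result is correct, with the tree level potential. Higher order calculations [9] go further in the coupling expansion. What (18) adds is control of all states at once, which rules out light states invisible to that expansion.

Several questions remain open. The threshold $H^2/36$ comes from our estimates, and we expect discreteness to persist up to $H^2/4$. We have no rate of convergence in (23). For $|m^2|\gtrsim H^2$ we prove that the gap exists but do not compute it. Finally, the Appendix uses the mild ultraviolet behaviour of two dimensions, and we make no claim for $D=3$ or $4$. In $D=4$ an exact formulation faces the further problem that the continuum limit is trivial, at least for $N=1$ in flat space [19].

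## Appendix: Estimates on the normal ordered interaction

Here we prove (9)–(12) for any $N$. We write the field in an arbitrary state as the vacuum field plus a regular shift, an idea familiar from Ref. [20]. In this Appendix $\xi\in\mathcal D$ is a unit vector and $\langle\cdot\rangle$ is its expectation value.

In the Fock vacuum, the real Fourier amplitudes $q_k$ of $\varphi$ are independent Gaussians of variance $1/(2|k|)$. In this representation $T=\frac12\sum_k\partial_k^\dagger\partial_k$, where the sum includes the zero mode of $\phi$.

The inequalities of Talagrand and Gross [21] couple a density $w$, taken relative to a Gaussian of variance $v$, to that Gaussian. The mean square distance is at most $4v^2$ times the Gaussian average of $(\partial\sqrt w)^2$. Apply this to each $q_k$ in turn, conditionally on $X$ and the earlier amplitudes. Averaging over the later amplitudes only decreases the Fisher information, so the contribution of $q_k$ is at most $k^{-2}\|\partial_k\xi\|^2$. The law defined by $|\xi|^2$ is thus realised as

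$$
\chi=h+\sigma\zeta,\qquad \mathbb E\|h'\|_2^2\le2\sigma^2\langle T\rangle . \tag{A1}
$$

Here $\zeta$ has the vacuum law of $\varphi$, and $h$ is a random trigonometric polynomial with mean $X$.

Put $\mathsf a=1+\|h\|_4$ and $\mathsf b=1+\|h'\|_2$. Let $Z\ge1$ denote any function of $\zeta$ whose moments are bounded by constants, and let $Y$ denote any quantity $Z\mathsf b^{1/2}$. Young's inequality and (A1) give

$$
\mathbb E\,Y\le\mathbb E\,Y^2\le\theta\epsilon\langle T\rangle+c/\theta\qquad(0<\theta\le1). \tag{A2}
$$

Below, $\delta'$ is an arbitrarily small number on which $c$ and $Z$ may depend. Constants multiplying $\delta'$ do not depend on it.

Fix $\gamma=1/32$. The Wick powers of $\zeta$ have covariances that are powers of a logarithm. By Gaussian hypercontractivity, their Hölder–Besov norms in $C^{-\gamma/2}$ are of type $Z$. We use the standard product estimate [22]

$$
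\|fF\|_{H^{-\gamma}}\le c\|f\|_{C^{-\gamma/2}}\|F\|_{H^\gamma}.
$$

If $F$ is a monomial of degree $n\le2$ in $h$, interpolation between $L^2$ and $H^1$ gives $\|F\|_{H^\gamma}\le c\,\mathsf a^n\mathsf b^{2\gamma}$. Expanding the Wick polynomials about $h$ therefore gives

$$
{:}\partial U{:}=h^2h+\mathcal R,\qquad \|\mathcal R\|_{H^{-\gamma}}\le Z\mathsf a^2\mathsf b^{2\gamma}, \tag{A3}
$$

$$
\Big|V[f]-\frac1{16\pi}\int f\,(h^2)^2\Big|\le Z\mathsf a^3\mathsf b^{4\gamma}\le\delta'\mathsf a^4+Y . \tag{A4}
$$

In particular,

$$
\mathsf a^4\le cV+Y,\qquad |V[f]|\le c\,\mathsf a^4+Y,\qquad \Sigma^2\le c\epsilon^2(\mathsf a^4+Y),\qquad X^4\le c\,\mathsf a^4, \tag{A5}
$$

where the third bound follows from the same expansion of ${:}\partial^2U{:}$. The first gives $V\ge-Y$. Taking expectation values proves (10). It also shows, for large $c_1$, that $T+1\le2E$ and $\mathbb E(\mathsf a^4+\mathsf b^2)\le c\langle E\rangle$.

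Next we prove (9), a uniform version of the quadratic estimate of Glimm and Jaffe [23]. On $\mathcal D$,

$$
2\,\mathrm{Re}\langle T\xi,V\xi\rangle=\sum_k\langle\partial_k\xi,V\partial_k\xi\rangle+\mathrm{Re}\sum_k\langle\partial_k\xi,(\partial_kV)\xi\rangle .
$$

Since $\frac12\sum_k\partial_k^\dagger(T+|k|)\partial_k=T^2$, Eq. (10) bounds the first sum below by $-\delta'\|T\xi\|^2-c\langle T\rangle$. The second sum has modulus at most

$$
\delta'\sum_k(1+|k|)\|\partial_k\xi\|^2+c\,\mathbb E\|{:}\partial U{:}\|_{H^{-1/2}}^2 .
$$

By (A3) and the embedding $L^{4/3}\subset H^{-1/2}$, the squared norm in the last term is at most $c\,\mathsf a^6+Z\mathsf a^4\mathsf b^{4\gamma}$. By Young's inequality and (A5), this is below an arbitrarily small multiple of $V^2$, plus $Y^2$. Collecting terms and renaming $\delta'$,

$$
\|(T+V)\xi\|^2\ge(1-\delta')\left(\|T\xi\|^2+\|V\xi\|^2\right)-c .
$$

As $T+V$ is bounded below, a large $c_1$ absorbs the last constant. This proves the first part of (9), and (A5) gives the second.

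The operator $E$ is a $P(\phi)_2$ perturbation of the oscillator Hamiltonian $T+X^2$. Its essential self-adjointness on $\mathcal D$ is the standard result for hypercontractive semigroups [17, Section X.9]. Its resolvent is compact because $T+X^2\le cE$.

For (11), write

$$
4\pi W=\int(\Pi h+\sigma\Pi\zeta)(h^2h+\mathcal R).
$$

Since $\|\Pi\zeta\|_{H^\gamma}+\|\Pi\zeta\|_4\le Z\Lambda^\gamma$, the three terms containing $\zeta$ or $\mathcal R$ are bounded by

$$
Z\Lambda^\gamma\mathsf a^3\mathsf b^{4\gamma}\le\delta'\mathsf a^4+Y^2+\Lambda .
$$

The function $(1-\Pi)h$ has $L^2$ norm at most $\mathsf b/\Lambda$ and supremum at most $c\,\mathsf b/\sqrt\Lambda$, so its $L^4$ norm is at most $c\Lambda^{-3/4}\mathsf b$. The remaining term thus satisfies

$$
\int\Pi h\cdot h^2h\ge\|h\|_4^4-c\Lambda^{-3/4}\mathsf b\,\mathsf a^3\ge\|h\|_4^4-\delta'(\mathsf a^4+\mathsf b^2)-c\Lambda^{-3}\mathsf a^8 .
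$$

With (A4) and (A5) this gives

$$
W\ge4V-c\delta'(\mathsf a^4+\mathsf b^2)-Y^2-\Lambda-c\Lambda^{-3}V^2 .
$$

Taking the expectation value, and using (A2) and (9), proves (11).

Finally, let $Q=\|\Pi\chi\|_2^2$ and $\mathcal P=\sum_{|k|\le\Lambda+1}p_k^2$. Since $Q^2\le c\,\mathsf a^4+Z\Lambda$, we have $Q^2\le c(E+\Lambda)$. Also $\mathcal P^2\le c(T+\Lambda^2)^2$, because the $p_k$ act on different oscillators. The pointwise Schwarz inequality in the field representation gives

$$
\sigma^2B_j^2\le\sum_{|k|\le\Lambda+1}p_kQp_k=\tfrac12(Q\mathcal P+\mathcal PQ)+\sigma^2N(2\Lambda+1).
$$

For a unit vector $\psi$ and $\kappa\ge\Lambda^2$, we have $\|QR\psi\|\le c\kappa^{-1/2}$ and $\|\mathcal PR\psi\|\le c$. Therefore $\|B_jR\psi\|^2\le c\,\epsilon^{-1}\kappa^{-1/2}$, which is (12).
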